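\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\pd}{\partial}

\begin{document}

\title{A short proof of the Chevalley--Serre presentation of $W(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone, Cederwall and Palmkvist presented the Lie superalgebra $W(n)$ of
Cartan type by generators and relations read off from the Cartan matrix of
$\mathfrak{sl}(1|n)$. We give a short proof of their theorem, for all
$n\geq2$ and over any field of characteristic zero. It uses the grading by
the degree in a single Grassmann variable. The top component of this grading
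is built by anticommuting operators and determines all negative levels. One
induction then treats every level below $-1$, and no weight multiplicities
have to be counted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kac's list of finite-dimensional simple Lie superalgebras \cite{Kac77}
contains algebras of quite different origins. The basic ones, such as
$A(n-1,0)=\mathfrak{sl}(1|n)$, come from Cartan matrices. Those of Cartan type
are algebras of vector fields, the largest being the algebra $W(n)$ of
derivations of a Grassmann algebra. Carbone, Cederwall and Palmkvist found that
$W(n)$ can nevertheless be recovered from the Cartan matrix of
$\mathfrak{sl}(1|n)$, once the odd Chevalley generator $f_0$ is replaced by
$n-1$ odd generators $f_{0a}$ \cite[Theorems 4.4 and 4.5]{CCP}. We give a short
proof of this result (Theorem~\ref{main}), with the same generators and the
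same relations (\ref{chev})--(\ref{ef}), (\ref{quad}).

The presentation was motivated by the tensor hierarchy algebras of \cite{Pal},
and its proof in \cite{CCP} has three stages. Level $-1$ is found by
inductions over the height of roots and an explicit check that the Weyl group
preserves the relations. This stage also covers other simply laced types.
Level $-2$ is found by decomposing the symmetric square of level $-1$ into ten
irreducible modules and counting weight multiplicities. The remaining levels
need a separate recursion. The first stage was later streamlined and
generalised by Cederwall and Palmkvist \cite{CP19,CP23}. In those papers the
maximal ideal is factored out by definition, and its generators are not
derived again. A different presentation of $W(n)$, on other generators, was
obtained by homological methods in \cite{GLP}.

Our proof singles out one Grassmann variable $\xi^0$. The degree in $\xi^0$
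takes only the values $-1,0,1$ on $W(n)$, and the component of degree $1$ is
$\xi^0W(n-1)$. This component is obtained from its level zero part by the
operators $\ad(\xi^i\xi^0\pd_0)$, which act on it as multiplication by
$\xi^i$. These operators still anticommute in the abstractly presented
algebra, so they produce a space of the right size there as well. It remains to
see that this space generates everything under $\mathfrak{gl}(n)$, and this
takes one application of the Jacobi identity. Level $-2$ needs no separate
treatment.

Three ingredients come from earlier work. The derivations $\xi^a\xi^b\pd_b$ and
their commutation rule (Lemma~\ref{commute}) already drive the recursion in
\cite[Section 4]{CCP}. There they are applied in chains with varying $b$, and
the antisymmetry of the result requires its own induction; we keep $b$ fixed,
which makes it automatic. Deriving the Weyl group action from local nilpotency
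is standard for Kac--Moody algebras \cite[Chapter 3]{Kac}, and is done for
tensor hierarchy algebras in \cite[Section 2.2]{CP23}. Finally, Step~1 in the
proof of Proposition~\ref{induction} extends to all levels an argument used
for two elements of level $-1$ in \cite[Section 3.3]{CP19}. We assume none of
the results of \cite{CCP,CP19,CP23}.

Section~\ref{sec:graded} fixes notation. In Section~\ref{sec:tilde} we define
the auxiliary algebra $\Wt(A_{n-1})$ and determine its local part. In
Section~\ref{sec:ideal} we add the relations at level $-2$ and prove the
theorem. Section~\ref{sec:comments} contains two closing comments.

\section{$\mathbb Z$-graded Lie superalgebras}\label{sec:graded}

\subsection{Conventions}

Throughout, $n\geq2$ and the ground field has characteristic zero. The
components $G_k$ of a $\mathbb Z$-graded Lie superalgebra $G$ are called
\emph{levels}, and $G_{-1}\oplus G_0\oplus G_1$ is its \emph{local part}.

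Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem, we use only the
following facts about $\mathfrak{sl}(n)$ \cite[Chapter VIII]{Bou}. It is
presented by its Chevalley generators and the Chevalley--Serre relations
(Serre's theorem). Its finite-dimensional modules are completely reducible
(Weyl's theorem), and such a module is irreducible if it is generated by a
lowest weight vector. The symmetric square of the dual of the vector module is
irreducible.

We also use the following consequence of the Jacobi identity. If $P,Q\subseteq
G$ are modules over a subalgebra $\mathfrak s\subseteq G_0$, then
\begin{equation}\label{transport}
[X,P]\subseteq Q\quad\Longrightarrow\quad[U(\mathfrak s)X,P]\subseteq Q
\end{equation}
for any subspace $X\subseteq G$, where $U(\mathfrak s)X$ is the
$\mathfrak s$-module generated by $X$.

\subsection{The Cartan type Lie superalgebra $W(n)$}

Let $W=W(n)$ be the Lie superalgebra of derivations of the Grassmann algebra on
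$\xi^0,\ldots,\xi^{n-1}$. It has a basis of \emph{monomials} $\xi^I\pd_c$,
where $I\subseteq\{0,\ldots,n-1\}$, $\xi^I$ is the ordered product of the
corresponding variables, and $\pd_c=\pd/\pd\xi^c$. As in \cite{CCP}, we place
$\xi^I\pd_c$ at level $1-|I|$. Set
\[
\fk=W_0\simeq\mathfrak{gl}(n),\qquad D_a=\xi^a\pd_a,\qquad
\fh=\langle D_0,\ldots,D_{n-1}\rangle,\qquad
\fh'=\langle D_1,\ldots,D_{n-1}\rangle .
\]
There is no summation over repeated indices. Let
$\epsilon_0,\ldots,\epsilon_{n-1}$ be the basis of $\fh^*$ dual to the $D_a$.
The monomial $\xi^I\pd_c$ has weight $\sum_{a\in I}\epsilon_a-\epsilon_c$.

In any $\fh$-module $M$, we call the eigenvalue of $D_a$ the
\emph{$a$-degree}, and we write $M^p$ for the subspace of $0$-degree $p$. The
level of a monomial is minus the sum of its degrees. Each of these degrees is
$0$ or $\pm1$, and at most one is $-1$. In particular,
\[
W^1=\langle\,\xi^0\xi^I\pd_c : 0\notin I,\ c\neq0\,\rangle,\qquad
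\fk=\fk^{-1}\oplus\fk^0\oplus\fk^1,\qquad
\fk^1=\langle\,\xi^0\pd_c : c\neq0\,\rangle .
\]

For $h\in\fh$ and $Y\in W$ of weight $\nu$ and parity $|Y|$, the Leibniz rule
gives $[\xi^ih,Y]=\nu(h)\,\xi^iY-(-1)^{|Y|}Y(\xi^i)\,h$. We need two special
cases:
\begin{align}
[\xi^ih,Y]&=\nu(h)\,\xi^iY
 &&\text{if $Y=\xi^I\pd_c$ with $c\neq i$},\label{multa}\\
[\xi^iD_0,Y]&=\xi^iY
 &&\text{if $Y\in W^1$}.\label{multb}
\end{align}
The second holds because $Y(\xi^i)$ is divisible by $\xi^0$, and $\xi^0D_0=0$.

\section{The Lie superalgebra $\Wt(A_{n-1})$}\label{sec:tilde}

\subsection{Definition of $\Wt(A_{n-1})$}

Let $(B_{ab})$, $0\leq a,b\leq n-1$, be the Cartan matrix of
$\mathfrak{sl}(1|n)$: $B_{00}=0$, $B_{aa}=2$ for $a\neq0$, $B_{ab}=-1$ for
$|a-b|=1$, and all other entries vanish. Take generators
\begin{equation}\label{gens}
e_a\quad(0\leq a\leq n-1),\qquad f_a\quad(a\neq0),\qquad f_{0a}\quad(a\neq1).
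\end{equation}
The generator $e_0$ is odd of level $1$, the $f_{0a}$ are odd of level $-1$,
and the others are even of level $0$. Put $h_1=[e_1,f_1]$ and
$h_a=[e_0,f_{0a}]$ for $a\neq1$. Following \cite{CCP}, let $\Wt=\Wt(A_{n-1})$
be the Lie superalgebra with these generators and the relations
\begin{gather}
[h_a,e_b]=B_{ab}e_b,\qquad[h_a,f_b]=-B_{ab}f_b,\qquad
[e_a,f_b]=\delta_{ab}h_b,\label{chev}\\
(\ad e_a)^{1-B_{ab}}(e_b)=(\ad f_a)^{1-B_{ab}}(f_b)=0\qquad(a\neq b),
\label{serre}\\
[h_a,f_{0b}]=-B_{a0}f_{0b},\qquad[e_1,f_{0a}]=0,\label{f0}\\
[e_a,[e_a,f_{0b}]]=[f_a,[f_a,f_{0b}]]=0,\label{double}\\
[e_i,[f_j,f_{0a}]]=\delta_{ij}B_{aj}f_{0j}\qquad(i,j\geq2),\label{ef}
\end{gather}
for all indices for which the generators exist. Let $J$ be the largest
homogeneous ideal of $\Wt$ that meets the local part trivially.

Set $H_0=D_1+\cdots+D_{n-1}$ and $H_i=D_{i-1}-D_i$ for $i\geq1$. The $H_a$ form
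a basis of $\fh$, and those with $a\neq1$ form a basis of $\fh'$. There is a
level-preserving homomorphism $\pi:\Wt\to W$ with
\begin{equation}\label{pi}
e_0\mapsto\pd_0,\qquad e_i\mapsto\xi^{i-1}\pd_i,\qquad
f_i\mapsto\xi^i\pd_{i-1},\qquad f_{0a}\mapsto\xi^0H_a ,
\end{equation}
and it sends $h_a$ to $H_a$. Indeed, (\ref{chev}) and the first part of
(\ref{f0}) are immediate for these images, and (\ref{ef}) holds because the
images of $e_i$ and $f_j$ annihilate $\xi^0$ for $i,j\geq2$. In the other
relations the left-hand side has a weight that does not occur in $W$, with the
one exception $[\pd_0,[\pd_0,\xi^0H_b]]=[\pd_0,H_b]=0$.

\subsection{The action of $\mathfrak{gl}(n)$}

\begin{lemma}\label{weyl}
\leavevmode
\begin{enumerate}
\item[(a)] The subalgebra of $\Wt$ generated by all $h_a$ and all $e_i,f_i$ with
$i\geq1$ is mapped isomorphically onto $\fk$. We identify it with $\fk$.
\item[(b)] Every permutation $\sigma$ of $\{0,\ldots,n-1\}$ is realised by an
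automorphism of $\Wt$ that preserves all $\fk$-submodules, permutes the degrees
by $\sigma$, and corresponds under $\pi$ to a substitution
$\xi^a\mapsto\pm\xi^{\sigma(a)}$.
\item[(c)] $\Wt$ is a direct sum of finite-dimensional irreducible
$\fk$-modules.
\item[(d)] $\pi$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{chev}) and (\ref{f0}), each generator is a joint eigenvector of the
$\ad h_a$, with the same eigenvalues as its image. Hence the $h_a$ commute and
$\Wt$ is a sum of weight spaces. By Serre's theorem the $e_i,f_i$ generate a
quotient of $\mathfrak{sl}(n)$, which $h_0$ normalises. So the subalgebra in
(a) has dimension at most $n^2$. It maps onto $\fk$, which proves (a).

For $i\geq1$, the derivations $\ad e_i$ and $\ad f_i$ are nilpotent on each
generator by (\ref{chev}), (\ref{serre}) and (\ref{double}). They are therefore
locally nilpotent, and
\[
s_i=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)
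\]
is an automorphism. On $W$ the same formula interchanges $\xi^{i-1}$ and
$\xi^i$ up to sign. Products of the $s_i$ give (b). Every $\xi^a\pd_b\in\fk$
with $a\neq b$ is conjugate to $\pm e_1$, so it acts locally nilpotently. By
PBW, every weight vector generates a finite-dimensional $\fk$-module, and
Weyl's theorem gives (c).

The image of $\pi$ is invariant under permutations. It contains $\fk$, $\pd_0$
and $\xi^0D_1$, hence $W_1$ and all $\xi^iD_0$, hence $W^1$ by (\ref{multb}).
Every monomial of negative level is moved into $W^1$ by some permutation. This
proves (d).
\end{proof}

The next lemma reduces injectivity of $\pi$ to a question in $0$-degree $1$.

\begin{lemma}\label{top}
Let $G$ be the quotient of $\Wt$ by an ideal contained in $\ker\pi$. Let
$N\subseteq G^1$ be a $\fk^0$-submodule with $[\fk^1,N]=0$, and put
$V=U(\fk)N$. Then $V^1=N$. If $N$ is generated by a sum $N'$ of its weight
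spaces, and $\pi$ is injective on $N'$, then $\pi$ is injective on $V$.
\end{lemma}

\begin{proof}
By PBW, $V=U(\fk^{-1})N$, so $V^1=N$. Thus $N'$ is a sum of weight spaces of
$V$. By Lemma~\ref{weyl}(c) there is a $\fk$-equivariant projection of $V$ onto
$V\cap\ker\pi$. It preserves weights, so it maps $N'$ into
$N'\cap\ker\pi=0$. Since $N'$ generates $V$, the projection is zero.
\end{proof}

\subsection{The local part}

Let $F$ be the span of the $f_{0a}$. It has weight $\epsilon_0$, and $\pi$ maps
it bijectively onto $\xi^0\fh'$.

\begin{proposition}\label{local}
The map $\pi$ is bijective at all levels $\geq-1$. Moreover,
\begin{equation}\label{generation}
\Wt_{-1}=U(\fk)F,\qquad \Wt_{-1}^1=U(\fk^0)F,\qquad
\Wt_{-k-1}=[\Wt_{-1},\Wt_{-k}]\quad(k\geq1).
\end{equation}
\end{proposition}

\begin{proof}
Put $P=U(\fk)e_0$ and $Q=U(\fk)F$. As $e_0$ is a lowest weight vector, $P$ is
irreducible, and we can identify it with $W_1$ through $\pi$. The relation
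$[e_0,[e_0,e_1]]=0$ then reads $[\pd_0,\pd_1]=0$. So the bracket has a nonzero
kernel on the irreducible module $S^2P$, and $[P,P]=0$.

We turn to $Q$. The algebra $\fk^0$ is generated by $\fh$ and the $e_i,f_i$
with $i\geq2$. For $i,j\geq2$ we have $[e_i,[f_j,F]]\subseteq F$ by (\ref{ef}),
and also $[f_j,[e_i,F]]\subseteq F$ because $[h_i,F]=0$. Let $N_-$ be the span
of all
\[
\ad f_{j_1}\cdots\ad f_{j_m}(v)\qquad(m\geq0,\quad j_1,\ldots,j_m\geq2,\quad
v\in F),
\]
and define $N_+$ in the same way with $e$ in place of $f$. Apply $\ad e_i$,
$i\geq2$, to the displayed element. For $m=0$ the result lies in $N_+$. For
$m\geq1$, move $\ad e_i$ past the first $m-1$ factors. The commutator terms lie
in $N_-$, since $h_i$ acts on weight vectors by scalars. So does the remaining
term, since $[e_i,[f_{j_m},v]]\in F$. The same argument applies to $\ad f_i$ on
$N_+$. Therefore $N=U(\fk^0)F$ equals $N_++N_-$, and its weight space of weight
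$\epsilon_0$ is exactly $F$.

It follows that $F$ is preserved by the $s_i$ with $i\geq2$. Applying them to
$[e_1,F]=0$ gives $[\fk^1,F]=0$, and then $[\fk^1,N]=0$ by (\ref{transport}).
Lemma~\ref{top}, with $N'=F$, shows that $Q^1=N$ and that $\pi$ is injective on
$Q$.

Finally, $[\pd_0,F]\subseteq\fk$ by the definition of the $h_a$. Acting with
$\xi^0\pd_c\in\fk^1$, which commutes with $F$, gives $[\pd_c,F]\subseteq\fk$.
Hence $[P,Q]\subseteq\fk$ by (\ref{transport}). Let $T$ be the subalgebra
generated by $Q$. By the Jacobi identity, $P+\fk+T$ is stable under brackets
with $P$, $\fk$ and $Q$. It contains the generators, so it is all of $\Wt$.
Comparing levels and using Lemma~\ref{weyl}(d) gives all the assertions.
\end{proof}

\section{The ideal $J$ of $\Wt(A_{n-1})$}\label{sec:ideal}

\subsection{The relations at level $-2$}

Let $L$ be the quotient of $\Wt$ by the relations
\begin{equation}\label{quad}
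\begin{aligned}
{}[f_{0a},f_{0b}]&=0,\\
[f_{0i},[f_1,f_{0j}]]&=0\qquad(i,j\geq3),\\
[f_{02}-f_{00},[f_1,f_{0j}]]&=0\qquad(j\geq3).
\end{aligned}
\end{equation}
We rewrite them, identifying the local part of $\Wt$ with that of $W$. Put
$\fh''=\langle D_2,\ldots,D_{n-1}\rangle$. For $n\geq3$ this space has the
basis $H_3,\ldots,H_{n-1}$ together with
$H_0-H_2=2D_2+D_3+\cdots+D_{n-1}$. Also $[f_1,\xi^0h]=\xi^1h$ for
$h\in\fh''$. So (\ref{quad}) is equivalent to
\begin{equation}\label{quad2}
[\xi^0\fh',\xi^0\fh']=0,\qquad
[\xi^0\fh'',\xi^1(D_{j-1}-D_j)]=0\quad(3\leq j\leq n-1).
\end{equation}
These relations hold in $W$ by (\ref{multa}). Hence $\pi$ induces a surjection
$L\to W$, again denoted by $\pi$, and Lemma~\ref{weyl} and
Proposition~\ref{local} carry over to $L$.

\begin{lemma}\label{commute}
If $\{a,c\}\cap\{b,d\}=\emptyset$, then $[\xi^aD_b,\xi^cD_d]=0$ in $L$.
\end{lemma}

\begin{proof}
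After a permutation, $(a,c)$ is $(0,0)$ or $(0,1)$. The first case is the first
relation in (\ref{quad2}). In the second case $b,d\geq2$, and by the second
relation in (\ref{quad2}) the bracket does not depend on $d$. It therefore
equals
\[
[\xi^0D_b,\xi^1D_b]=\tfrac12[f_1,[\xi^0D_b,\xi^0D_b]]=0.\qedhere
\]
\end{proof}

\subsection{The induction over levels}

\begin{proposition}\label{induction}
The map $\pi:L\to W$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $k\geq1$ and suppose that $\pi$ is bijective at all levels $\geq-k$; for
$k=1$ this is Proposition~\ref{local}. We identify these levels with those of
$W$. A bracket between them can be computed in $W$ as long as its level is
$\geq-k$. We must show that $\pi$ is injective on $L_{-k-1}=[L_{-1},L_{-k}]$.

\smallskip
\emph{Step 1: $L_{-k-1}$ has no component of $0$-degree $\geq2$.}
The $0$-degrees in $L_{-1}$ and $L_{-k}$ are at most $1$, so we need
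$[L^1_{-1},L^1_{-k}]=0$. By (\ref{generation}) and (\ref{transport}), it is
enough to prove
\[
[\xi^0h,\xi^0Y]=0
\]
for $h\in\fh'$ and $Y=\xi^I\pd_c$ with $0\notin I$, $c\neq0$, $|I|=k$. Let
$\nu$ be the weight of $Y$. If $\nu$ vanishes on $\fh'$, then $Y=D_c$ and
(\ref{quad2}) applies. Otherwise $\fh'$ is spanned by elements $h$ with
$\nu(h)\neq0$. For these, (\ref{multa}) and (\ref{quad2}) give
\[
\nu(h)\,[\xi^0h,\xi^0Y]=[\xi^0h,[\xi^0h,Y]]
=\tfrac12[[\xi^0h,\xi^0h],Y]=0 .
\]

\smallskip
\emph{Step 2: a submodule on which $\pi$ is injective.}
The operators $\theta_i=\ad(\xi^iD_0)$, $1\leq i\leq n-1$, anticommute on $L$
by Lemma~\ref{commute}. Put
\[
N=\sum_{i}\theta_i(L^1_{-k}),\qquad V=U(\fk)N\subseteq L_{-k-1}.
\]
By (\ref{multb}), $L^1_{-k}$ is spanned by the elements
$\theta_{i_1}\cdots\theta_{i_k}(\xi^0\pd_c)$ with $c\neq0$. Hence $N$ is
spanned by
\[
\theta_{i_1}\cdots\theta_{i_{k+1}}(\xi^0\pd_c)\qquad
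(i_1<\cdots<i_{k+1},\quad c\neq0).
\]
Their images $\xi^{i_1}\cdots\xi^{i_{k+1}}\xi^0\pd_c$ are linearly independent,
so $\pi$ is injective on $N$. The space $N$ is a $\fk^0$-module, because
$L^1_{-k}$ and the span of the $\xi^iD_0$ are. Also $[\fk^1,N]=0$ by Step~1.
By Lemma~\ref{top}, with $N'=N$, the map $\pi$ is injective on $V$.

Since $V$ is invariant under permutations, the definition of $N$ gives
\begin{equation}\label{inV}
[\xi^iD_a,z]\in V\qquad
\text{whenever $i\neq a$ and $z\in L_{-k}$ has $a$-degree $1$.}
\end{equation}

\smallskip
\emph{Step 3: $V=L_{-k-1}$.}
The $\fk$-module generated by $x=\xi^0D_1$ contains every $\xi^0D_b$, by
permutation. It thus contains $F$ and equals $L_{-1}$. By (\ref{transport}), it
is enough to show that $[x,y]\in V$ for each monomial $y=\xi^I\pd_c$ in
$L_{-k}$. Let $S=I\setminus\{c\}$. This is the set of indices in which $y$ has
degree $1$, and it is nonempty.

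If $0\in S$, then $[x,y]=0$ by Step~1. If $1\in S$, then $[x,y]\in V$ by
(\ref{inV}). So assume that $0,1\notin S$.

If $S=\{i\}$, then $k=1$ and $y=\pm\xi^iD_c$. For $c\neq0$ we have $[x,y]=0$ by
Lemma~\ref{commute}. For $c=0$ we have $[x,y]=\pm[\xi^iD_0,x]\in V$ by
(\ref{inV}).

Otherwise choose distinct $i,a\in S$ and put $y'=\xi^{I\setminus\{i\}}\pd_c$.
Then $y=\pm[\xi^iD_a,y']$ by (\ref{multa}), and $[x,\xi^iD_a]=0$ by
Lemma~\ref{commute}. The Jacobi identity gives
\[
[x,y]=\pm[\xi^iD_a,[x,y']].
\]
Here $[x,y']$ lies in $L_{-k}$ and has $a$-degree $1$, so $[x,y]\in V$ by
(\ref{inV}). This completes the induction.
\end{proof}

We arrive at the theorem of Carbone, Cederwall and Palmkvist.

\begin{theorem}\label{main}
The ideal $J$ of $\Wt(A_{n-1})$ is generated by the left-hand sides of
{\rm(\ref{quad})}, and $\Wt(A_{n-1})/J\simeq W(n)$. In particular, the
generators {\rm(\ref{gens})} and the relations
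{\rm(\ref{chev})--(\ref{ef})}, {\rm(\ref{quad})} form a presentation of $W(n)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{induction}, the kernel of the surjection $\pi:\Wt\to W$ is
generated by the left-hand sides of (\ref{quad}). By Proposition~\ref{local} it
is contained in $J$. Conversely, $\pi(J)$ is a homogeneous ideal of $W$ lying
at levels $\leq-2$. If it were nonzero, an element at its highest nonzero level
would commute with all $\pd_a$. Such a derivation has constant coefficients and
so lies in $W_1$, a contradiction. Hence $J=\ker\pi$.
\end{proof}

\section{Comments}\label{sec:comments}

The description of $J_{-2}$ in \cite[Theorem 4.1]{CCP}, which is a step in the
original proof, is now a consequence. Let $R\subseteq J_{-2}$ be the
$\fk$-module generated by the left-hand sides of (\ref{quad}). Then
$[\Wt_1,R]\subseteq J_{-1}=0$. So the ideal $J$ is spanned by $R$ and its
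repeated brackets with $\Wt_{-1}$, and $J_{-2}=R$.

The argument is specific to the $A$-series, since it relies on the
anticommuting operators $\theta_i$ and on the fact that $W(n)$ has only three
$0$-degrees. We make no claim about the corresponding conjecture for the $D$-
and $E$-series in \cite[Section 5]{CCP}.

\begin{thebibliography}{9}

\bibitem{Kac77}
V.~G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem{CCP}
L.~Carbone, M.~Cederwall and J.~Palmkvist, \emph{Generators and relations for
Lie superalgebras of Cartan type}, J. Phys. A \textbf{52} (2019), 055203,
arXiv:1802.05767. Numbering refers to the arXiv text.

\bibitem{Pal}
J.~Palmkvist, \emph{The tensor hierarchy algebra}, J. Math. Phys. \textbf{55}
(2014), 011701, arXiv:1305.0018.

\bibitem{CP19}
M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebras and extended
geometry I: Construction of the algebra}, JHEP \textbf{02} (2020), 144,
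arXiv:1908.08695.

\bibitem{CP23}
M.~Cederwall and J.~Palmkvist, \emph{Cartanification of contragredient Lie
superalgebras}, arXiv:2309.14423.

\bibitem{GLP}
P.~Grozman, D.~Leites and E.~Poletaeva, \emph{Defining relations for classical
Lie superalgebras without Cartan matrices}, Homology Homotopy Appl. \textbf{4}
(2002), no.~2, 259--275, arXiv:math/0202152.

\bibitem{Kac}
V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge
University Press, 1990.

\bibitem{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\end{thebibliography}

\end{document}
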